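# Fermion-loop corrections to $e^+e^-\to\tilde f_i\bar{\tilde f}_j$ at two loops and to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate corrections to sfermion pair production beyond one loop, with exact dependence on the energy and on both sfermion masses. The gluonic ${\cal O}(\alpha_s^2n_f)$ correction to the total cross-section, and its final-state QED analogue, are obtained in closed form. The terms ${\cal O}(\alpha_s^{k+1}n_f^k)$ are determined for every $k$ by a system of differential equations whose solutions are multiple polylogarithms. No phase-space cut or numerical integration is needed. The threshold limit gives the two-loop $n_f$ term of the matching coefficient of the P-wave squark current. At high energy the two-loop QCD term is about $-1\%$.

## I. Introduction

In the Minimal Supersymmetric Standard Model (MSSM) each charged fermion has two scalar partners. In the third generation they can mix strongly, so that an $e^+e^-$ collider would produce pairs of equal and of unequal mass. The cross-sections measure the masses and the mixing angle, provided the radiative corrections are known well enough.

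The QCD corrections were calculated in [1], the SUSY-QCD corrections in [2] and the weak corrections in [3]. Kovařík, Weber, Eberl and Majerotto [4] completed the ${\cal O}(\alpha)$ result, integrating the hard radiation numerically, and added higher-order initial-state logarithms. Slepton production was later extended to complex parameters, again at one loop [5]. The corrections are typically 10–15%, so the next order matters at the per cent level.

Beyond one loop, the final-state corrections have been studied near threshold [6,7], for massless squarks [8], and in the Sudakov approximation [9]. Two other calculations are closest to ours. The two-loop light-fermion correction is known analytically for a pair of *quarks* of equal mass [10,11]. For point-like scalars of equal mass, Hoferichter and Teubner [12] derived the lepton-pair correction in their study of the muon anomalous moment and evaluated it numerically.

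In this paper we obtain the light-fermion correction for scalars in closed form, for two arbitrary masses, and extend it to any number of fermion loops. To our knowledge these results are new. This class of corrections is gauge invariant and fixes the scale of the coupling in the one-loop term [13]. It is not the whole two-loop correction: the $C_F^2$ and $C_FC_A$ terms, the corrections to gluino exchange and the weak two-loop terms are not included. We use the massive-gluon method of [14] and the method of differential equations [15].

Section II fixes the notation. Sections III and IV treat the virtual and real corrections and give the all-order result. Section V contains the two-loop formula and its limits, and Section VI our conclusions. The phase-space integrals are reduced in Appendix A and evaluated in Appendix B.

## II. Tree level

Let $k_1,m_1$ and $k_2,m_2$ be the momenta and masses of $\tilde f_i$ and $\bar{\tilde f}_j$. The index $r=1,2$ labels these two particles, and $\bar r$ denotes the other one. We define

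$$a_r=\frac{m_r^2}{s},\qquad w=1-a_1-a_2,\qquad c_r=w+2a_r,\qquad \kappa=\sqrt{w^2-4a_1a_2},$$

$$x_r=\frac{c_r-\kappa}{c_r+\kappa},\qquad x=x_1x_2,\qquad L_r=-\ln x_r,\qquad L=L_1+L_2,\qquad \Lambda=\ln\frac{\kappa^4}{a_1a_2}.\tag{2.1}$$

For $s$-channel production with beam polarizations $P_\mp$, the cross-section is [4]

$$\sigma^{\rm tree}=\tfrac14(1-P_-)(1+P_+)\,\sigma_L+\tfrac14(1+P_-)(1-P_+)\,\sigma_R,$$

$$\sigma_{L,R}=\frac{N_C\kappa^3}{24\pi s}\left[e^2e_f\delta_{ij}-g_Z^2C_{L,R}\,z_{ij}\frac{s}{s-m_Z^2}\right]^2.\tag{2.2}$$

Here $C_L=s_W^2-\frac12$, $C_R=s_W^2$ and $z_{ij}=I_f^{3L}R^{\tilde f}_{i1}R^{\tilde f}_{j1}-e_fs_W^2\delta_{ij}$, where $R^{\tilde f}$ is the mixing matrix.

The electron mass and the sfermion widths are neglected. Only the part of the sfermion current transverse to the total momentum then contributes. A gluonic or photonic final-state correction therefore multiplies $\sigma_L$ and $\sigma_R$ by the same factor. From now on momenta are given in units of $\sqrt s$.

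## III. Virtual corrections

### A. Renormalization scheme

The sfermion masses and fields are renormalized on shell, and the coupling in the $\overline{\rm MS}$ scheme at the scale $\mu$. Gluons and photons do not mix the mass eigenstates, so the mixing angle needs no counterterm. We treat both cases at once by setting

$$(\hat\alpha,C,b)=\Big(\frac{\alpha_s}{\pi},\,C_F,\,\frac{T_Fn_f}{3}\Big)\quad\text{or}\quad\Big(\frac\alpha\pi,\,e_f^2,\,\frac13\sum_{f'}N_C^{f'}e_{f'}^2\Big),$$

where $n_f$ and the sum over $f'$ refer to fermions taken as massless.

Let $C\hat\alpha F(l)$, with $F=F_V+F_R$, be the relative one-loop correction due to a vector boson of squared mass $ls$. Its Mellin transform is

$$\Delta(\epsilon)=\epsilon\int_0^\infty{\rm d}l\;l^{\epsilon-1}F(l)=\Delta_0+\epsilon\Delta_1+\dots\tag{3.1}$$

Each fermion loop multiplies the propagator of momentum $k$ by $b\hat\alpha\ln(-k^2s\,e^{-5/3}/\mu^2)$. The $k^\mu k^\nu$ terms drop out by the Ward identity. Powers of this logarithm are $\epsilon$-derivatives of $(-k^2)^\epsilon$, and

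$$(-k^2)^{\epsilon-1}=\frac{\sin\pi\epsilon}{\pi}\int_0^\infty\frac{l^{\epsilon-1}\,{\rm d}l}{l-k^2}.$$

Inserting this in the current correlator and taking the discontinuity gives the known representation [14]

$$\frac{\sigma}{\sigma^{\rm tree}}=1+C\hat\alpha\sum_{k\ge0}\Big(b\hat\alpha\frac{\partial}{\partial\epsilon}\Big)^k\left[\Big(\frac{s\,e^{-5/3}}{\mu^2}\Big)^{\epsilon}\,\frac{\sin\pi\epsilon}{\pi\epsilon}\,\Delta(\epsilon)\right]_{\epsilon=0}.\tag{3.2}$$

It includes all cuts, in particular those with a real fermion pair. No further subtraction is required, because $F$ vanishes for $l\to\infty$.

We calculate $\Delta(\epsilon)$ for $0<\epsilon<\frac12$, where the virtual and real parts converge separately. We abbreviate

$$\epsilon_1=1+\epsilon,\qquad\epsilon_2=2+\epsilon,\qquad g=\Gamma(1-\epsilon)^2\,\Gamma(1+2\epsilon).$$

### B. Vertex and wave-function corrections

Let $D_0,D_1,D_2$ be the denominators of the triangle graph. Its numerator contains

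$$(2k_1+k)\cdot(2k_2-k)=2w+l+D_0-D_1-D_2 .$$

The $D_0$ term is longitudinal. In units of $C\hat\alpha/4$, and with two-point functions [16] of arguments $(a_r,l,a_r)$, each leg contributes to the form factor as follows:

- the $D_1,D_2$ terms give $B_0+B_1$;
- the graph with a four-point vertex gives $-2B_0-B_1$;
- the wave-function correction gives $B_0+\frac12(4a_r-l)\dot B_0$.

Thus $B_0$ and $B_1$ cancel. With Feynman parameters the remainder is

$$F_V=\frac{2w+l}{2}\,{\rm Re}\!\int_0^1{\rm d}\tau\,f(\Pi)+\frac14\sum_r(4a_r-l)f(a_r),\tag{3.3}$$

where

$$f(z)=\int_0^1\frac{y(1-y)\,{\rm d}y}{y^2z+(1-y)l},\qquad \Pi=\tau a_1+(1-\tau)a_2-\tau(1-\tau)-i0 .$$

For large $l$ we have $lf\to\frac12$, and this constant cancels in (3.3). The transforms (3.1) of $f$ and $lf-\frac12$ are beta functions:

$$f\to\frac{g\,(1-\epsilon)}{2\epsilon\epsilon_1}\,z^{\epsilon-1},\qquad lf-\tfrac12\to-\frac{g\,(1+2\epsilon)}{\epsilon_1\epsilon_2}\,z^\epsilon .$$

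Define $V=-\kappa\,{\rm Re}\int_0^1\Pi^{\epsilon-1}{\rm d}\tau$. Since $\Pi'^2=4\Pi+\kappa^2$, integrating $(\Pi'\Pi^\epsilon)'$ gives

$$2(1+2\epsilon)\,{\rm Re}\int_0^1\Pi^\epsilon\,{\rm d}\tau=\sum_rc_ra_r^\epsilon+\epsilon\kappa V .$$

The virtual part of (3.1) is therefore

$$\Delta_V=-N\frac{gV}{2\epsilon}+\frac{g}{4\epsilon\epsilon_1\epsilon_2}\sum_r(4-\epsilon-\epsilon c_r)\,a_r^\epsilon,\qquad N=\frac{2(1-\epsilon)\epsilon_2w+\epsilon^2\kappa^2}{2\epsilon_1\epsilon_2\kappa}.\tag{3.4}$$

Extending the $\tau$ integral in $V$ to the real line and subtracting the two tails, we find

$$-\frac{gV}{2\epsilon}=\kappa^{2\epsilon}\left[\frac{\pi^2}{\cos\pi\epsilon}-\frac{g}{2\epsilon}\sum_r\int_0^{L_r}{\rm d}\theta\,\Big(2\sinh\frac\theta2\Big)^{-2\epsilon}\right].\tag{3.5}$$

## IV. Real corrections

### A. Squared matrix element

Let the radiated boson have momentum $k_3$ with $k_3^2=l$, and set $d_r=(k_r+k_3)^2-a_r$. Up to longitudinal terms and an overall sign, the amplitude is

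$$2\left[\frac{k_2^\mu(2k_1+k_3)^\nu}{d_1}+\frac{k_1^\mu(2k_2+k_3)^\nu}{d_2}+g^{\mu\nu}\right].$$

We square it, sum over spatial $\mu$ in the centre-of-mass frame, and contract the remaining indices with $-g_{\nu\nu'}$. This gives

$$W=12-\frac{4(4a_1-l)\vec k_2^{\,2}}{d_1^2}-\frac{4(4a_2-l)\vec k_1^{\,2}}{d_2^2}-\frac{8(2w+l)\,\vec k_1\cdot\vec k_2}{d_1d_2}.$$

Inserting $4\vec k_r^{\,2}=\kappa^2-2c_rd_{\bar r}+d_{\bar r}^2$ and $4\vec k_1\cdot\vec k_2=d_1d_2+c_2d_1+c_1d_2-\kappa^2-2l$, we obtain

$$W=\frac{2(2w+l)(\kappa^2+2l)}{d_1d_2}+8-\sum_r\left[\frac{\kappa^2(4a_r-l)}{d_r^2}+\frac{4(\kappa^2+l)}{d_r}\right].\tag{4.1}$$

The corresponding tree-level square is $\kappa^2$, and the ratio of the phase spaces is ${\rm d}d_1{\rm d}d_2/(16\pi^2\kappa)$. Hence

$$F_R=\frac{I[W]}{4\kappa^3},\qquad I[X]=\int{\rm d}d_1{\rm d}d_2\;\theta(G)\,X,\tag{4.2}$$

where the Dalitz region is bounded by the zeros of

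$$G=d_1d_2(w+l-d_1-d_2)-a_2d_1^2-a_1d_2^2+l(c_2d_1+c_1d_2)-l(l+\kappa^2).\tag{4.3}$$

For $i=j$ there are also graphs in which the $\gamma$ or $Z$ couples to the light fermion and the sfermion pair is radiated. Their interference with the graphs above is odd under $k_1\leftrightarrow k_2$ and integrates to zero. The same holds for the graphs with a light-fermion triangle. As in [10,11], the square of the secondary-production graphs is counted as a correction to light-fermion production.

### B. Phase-space integration

We define

$$\langle X\rangle=\epsilon\int{\rm d}l\;l^{\epsilon-1}I[X],\qquad E(\epsilon)=\Big\langle\frac1{d_1d_2}\Big\rangle .$$

Then $\langle l^k/(d_1d_2)\rangle=\epsilon E(\epsilon+k)/(\epsilon+k)$. Appendix A shows that

$$\epsilon\,[E(\epsilon+1)+\kappa^2E(\epsilon)]=J_0\equiv2\epsilon_1\langle1\rangle+\sum_r\Big\langle\frac{\epsilon_1c_r+2(1+2\epsilon)a_r-\epsilon_2l}{2d_r}\Big\rangle,$$

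$$\epsilon\,[E(\epsilon+2)+\kappa^2E(\epsilon+1)]=J_1\equiv\frac12\sum_r\Big\langle l+\epsilon d_r+\frac{\epsilon_2c_rl}{d_r}\Big\rangle.\tag{4.4}$$

After these relations are used in (4.1), $E(\epsilon)$ has exactly the coefficient $N$ of (3.4). With $K=E-gV/(2\epsilon)$, the sum of the virtual and real parts is

$$\begin{aligned}\Delta(\epsilon)={}&NK+\frac{g}{4\epsilon\epsilon_1\epsilon_2}\sum_r(4-\epsilon-\epsilon c_r)a_r^\epsilon\\&+\frac1{4\kappa^3}\left\{\frac{8\epsilon_2w-2\epsilon\kappa^2}{\epsilon_1\epsilon_2}J_0+\frac{4J_1}{\epsilon_2}+8\langle1\rangle-\sum_r\Big\langle\frac{\kappa^2(4a_r-l)}{d_r^2}+\frac{4(\kappa^2+l)}{d_r}\Big\rangle\right\}.\end{aligned}\tag{4.5}$$

### C. Higher order corrections

The brackets in (4.5) reduce to integrals over the boundary of the Dalitz region. Let

$$H[X]=\int{\rm d}d_1{\rm d}d_2\;\delta(G)X,\qquad {\cal H}[X]=\epsilon\int{\rm d}l\;l^{\epsilon-1}H[X],$$

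and define

$$M=\epsilon\kappa\,{\cal H}[1],\qquad U_r={\cal H}[d_{\bar r}],\qquad S=\frac{{\cal H}[l]}{2\epsilon},\qquad T_r=\frac{\kappa}{2\epsilon}\,{\cal H}\Big[\frac l{d_r}\Big].\tag{4.6}$$

Equations (A8) and (A10) express every bracket in (4.5) through these functions, exactly in $\epsilon$.

Set $U=U_1+U_2$ and $\tilde T_r=T_r-ga_r^\epsilon/(2\epsilon^2)$. Appendix B shows that, when $s$ varies at fixed masses,

$$\begin{aligned}
{\rm d}M&=\epsilon M\,{\rm d}\Lambda-\tfrac12\epsilon^2\Big[(U-2\epsilon S)\,{\rm d}L+\sum_rU_r\,{\rm d}L_r\Big],\\
{\rm d}U_r&=M\,{\rm d}L_r-\tfrac12\epsilon U\,{\rm d}\ln s,\\
{\rm d}S&=(\tfrac14U-\epsilon S)\,{\rm d}\ln s,\\
{\rm d}T_r&=\tfrac14U\,{\rm d}L_r+\tfrac14(U_r-2\epsilon S)\,{\rm d}L-\epsilon T_r\,{\rm d}\ln s,\\
{\rm d}K&=(\epsilon K-U+2\epsilon S)\,{\rm d}\ln\kappa^2+\frac{M}{2\epsilon}\,{\rm d}L+\epsilon\sum_r\tilde T_r\,{\rm d}L_r-(\tfrac32U-2\epsilon S)\,{\rm d}\ln s .
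\end{aligned}\tag{4.7}$$

At threshold $U_r$, $S$ and $T_r$ vanish, while

$$M\simeq e^{\epsilon\Lambda}\,\frac{\Gamma(1+\epsilon)^2\,\Gamma(1+2\epsilon)}{\Gamma(1+4\epsilon)},\qquad K\simeq\frac{\pi^2\kappa^{2\epsilon}}{\cos\pi\epsilon}.\tag{4.8}$$

For the vector $(M,\epsilon U_r,\epsilon^2S,\epsilon^2\tilde T_r,\epsilon^2K)$, the system (4.7) is $\epsilon$ times a sum of logarithmic differentials with constant coefficients. By (B4), their singular points in the variable $\sqrt x$ are $0$, $\pm1$, $-m_1/m_2$ and $-m_2/m_1$. Each order in $\epsilon$ thus follows from the previous one by a single integration.

Equations (3.2) and (4.5)–(4.8) therefore determine the correction with $k$ fermion loops for every $k$. It consists of multiple polylogarithms of weight at most $k+2$.

## V. Analysis of the two-loop correction

### A. Closed form

The first two terms of (3.2) are

$$\boxed{\;\frac{\sigma}{\sigma^{\rm tree}}=1+C\hat\alpha\,\Delta_0+Cb\,\hat\alpha^2\left[\Delta_1+\Big(\ln\frac s{\mu^2}-\frac53\Big)\Delta_0\right].\;}\tag{5.1}$$

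Substituting (A8) and (A10) in (4.5) gives

$$\begin{aligned}\epsilon_1\epsilon_2(\Delta-NK)={}&-\sum_r\left[\frac\epsilon2(4-\epsilon-\epsilon c_r)\tilde T_r+\frac{9\epsilon\,a_rc_{\bar r}}{\kappa^2}T_r\right]\\&+\Big(-\frac2\epsilon+p_M+\epsilon q_M\Big)M+\frac1{\kappa^3}\Big[\sum_r(p_r+\epsilon q_r)U_r+\epsilon p_SS\Big]+{\cal O}(\epsilon^2).\end{aligned}\tag{5.2}$$

The first line is exact. The coefficients in the second line are

$$\begin{aligned}
p_M&=5+\frac{2(2-w)}{\kappa^2},\qquad q_M=-\frac{14+3w+18\kappa^2}{4\kappa^2},\qquad p_S=8-8w+5w^2-9w\kappa^2,\\
p_r&=w\kappa^2+2(1-a_{\bar r})(\kappa^2-2a_r),\\
q_r&=2wa_r-\tfrac12a_rc_r-(1-a_{\bar r})\big(2+2a_{\bar r}+\tfrac32a_r+5\kappa^2\big)-\tfrac14\kappa^2(w+\kappa^2).
\end{aligned}\tag{5.3}$$

To write the solution of (4.7) we use $\xi_r=2a_r/(w+\kappa)$. Up to a sign these are the variables used for quark currents in [17]. We abbreviate

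$$\ell_r=-\ln\xi_r,\qquad\rho=\ell_1-\ell_2,\qquad h=\ln(1-x),$$

$$n=\ln[(1+\xi_1)(1+\xi_2)],\qquad\delta=\ln\frac{1+\xi_1}{1+\xi_2},\qquad\Phi_\pm={\rm Li}_2(-\xi_1)\pm{\rm Li}_2(-\xi_2),$$

$$\Psi(z)={\rm Li}_3(z)-2S_{1,2}(z)=\int_0^z\frac{{\rm d}y}{y}\big[{\rm Li}_2(y)-\ln^2(1-y)\big].$$

With the expansions of Appendix B, the poles in (5.2) cancel and

$$\boxed{\;\Delta_0=\frac w\kappa K_0+\frac12R_0,\qquad\Delta_1=\frac w\kappa(K_1-2K_0)+\frac12R_1-\frac34R_0.\;}\tag{5.4}$$

The functions from $K=K_0+\epsilon K_1+\dots$ are

$$K_0=4{\rm Li}_2(x)-2\Phi_+-2Lh+\tfrac12(Ln+\rho\delta),\tag{5.5}$$

$$\begin{aligned}K_1={}&3\zeta_3+5\Psi(x)+\sum_r\big[\Psi(x_r)-2\Psi(-\xi_r)\big]+\big(\tfrac52L-6n\big){\rm Li}_2(x)\\&+\big(4n-2h-\tfrac12L\big)\Phi_+-\rho\,\Phi_-+\big(\delta-\tfrac12\rho\big)\big[{\rm Li}_2(x_1)-{\rm Li}_2(x_2)\big]\\&+(10h-2n)\zeta_2-\ell_1\ell_2h+\rho\delta(h-n)+L\big(4nh-2h^2-n^2+\tfrac14\delta^2\big).\end{aligned}\tag{5.6}$$

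The remaining terms are

$$R_0=\ln(a_1a_2)-2\Lambda-1+p_M+\frac1{\kappa^3}\sum_rp_rL_r,\tag{5.7}$$

$$\begin{aligned}R_1={}&16\zeta_2-\Lambda^2+p_M\Lambda+q_M+\frac{p_SS^{(0)}}{\kappa^3}\\&+\sum_r\left[\frac{L_r^2+\ln^2a_r}{2}-\frac{1+c_r}{4}\ln a_r-\frac{9a_rc_{\bar r}}{4\kappa^2}LL_r+\frac{p_rU_r^{(1)}+q_rL_r}{\kappa^3}\right],\end{aligned}\tag{5.8}$$

where

$$S^{(0)}=\tfrac14\big(\ell_1\ell_2+Ln-2\Phi_+-2\zeta_2\big),\qquad U_r^{(1)}=4{\rm Li}_2(x_r)-4\zeta_2+L_r^2+L_r\ln\frac{a_r}{a_{\bar r}}-2S^{(0)}.\tag{5.9}$$

The function $\Delta_0$ is the known one-loop correction [1,2], and for equal masses it reduces to Schwinger's formula [18]. The function $\Delta_1$ is the new two-loop result.

For equal masses, the weight-three part can be compared with the one found for quarks. At $x_r=\frac12$, evaluation by hand gives $5.5292$ both for $\frac12(K_0\ln4-K_1)$ and for the first curly bracket in Eq. (8) of [11].

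### B. High-energy limit

For $a_r\to0$ we have $K_0\to0$ and $K_1\to3\zeta_3$. All mass logarithms and all $\zeta_2$ terms cancel in (5.7) and (5.8), leaving $R_0\to6$ and $R_1\to-\frac{35}4$. Hence

$$\Delta_0\to3,\qquad\Delta_1\to3\zeta_3-\frac{71}8.\tag{5.10}$$

This limit can be tested independently. For $n_s$ massless scalars of unit charge in the loop, one sets $b=n_s/12$ and replaces $\frac53$ by $\frac83$ in (5.1). Our coefficient of $\hat\alpha^2$ at $\mu^2=s$ is then $n_s(\frac14\zeta_3-\frac{45}{32})$.

The renormalization group fixes the same number from two published results. The three-loop $\beta$ function of scalar QED is proportional to $1+3\hat\alpha-\frac{49}{96}n_s\hat\alpha^2+\dots$ [19]. In the same normalization, the two-loop constant of the vacuum polarization is $3\zeta_3-\frac{43}4$ [11]. Together they give

$$-\frac{49}{96}n_s+\frac{n_s}{12}\Big(3\zeta_3-\frac{43}4\Big)=n_s\Big(\frac{\zeta_3}4-\frac{45}{32}\Big),$$

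in agreement with (5.10).

For squarks at $\mu^2=s$, the two-loop term becomes $C_FT_Fn_f(\zeta_3-\frac{37}8)(\alpha_s/\pi)^2$. This is $-1.2\%$ for $\alpha_s=0.1$ and $n_f=5$. It vanishes at the scale $\mu\simeq0.18\sqrt s$. Replacing $n_f$ by $n_f-\frac{33}2$ [14] gives $+2.7\%$, but this is only an estimate of the full two-loop term.

### C. Threshold

Near threshold, $d_r$ scales as $\kappa^2$ and $l$ as $\kappa^4$. The Dalitz region has area ${\cal O}(\kappa^5)$ and $W$ scales as $\kappa^0$, so the real part of $\Delta$ is ${\cal O}(\kappa^{2+4\epsilon})$. Let $\hat m_r=m_r/(m_1+m_2)$. Up to terms of order $\kappa^2$ times logarithms, (3.4) and (3.5) give

$$\Delta=N\frac{\pi^2\kappa^{2\epsilon}}{\cos\pi\epsilon}+\Delta^{\rm hard},\qquad\Delta^{\rm hard}=\frac{g}{\epsilon\epsilon_1}\sum_r\hat m_r^{2\epsilon}\left[\frac{4-\epsilon-2\epsilon\hat m_r}{4\epsilon_2}-\frac{(1-\epsilon)\hat m_{\bar r}}{1-2\epsilon}\right].\tag{5.11}$$

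The first term is the Coulomb singularity. It gives $\Delta_1/\Delta_0\to\ln\kappa^2-2$, the same value as for P-wave quark pairs [10].

The second term is the hard region of the threshold expansion [20]. Its first two coefficients are

$$\Delta_0^{\rm hard}=-2+(\hat m_1-\hat m_2)\ln\frac{m_1}{m_2},$$

$$\Delta_1^{\rm hard}=\frac12+(\hat m_1-\hat m_2)\big(\ln^2\hat m_1-\ln^2\hat m_2\big)-\frac14\sum_r(7+2\hat m_r)\ln\hat m_r .\tag{5.12}$$

Inserted in (5.1), they give twice the correction to the matching coefficient of the P-wave current. For $m_1=m_2=m$ we obtain

$$c_P=1-C_F\frac{\alpha_s(\mu)}{\pi}+C_FT_Fn_f\Big(\frac{\alpha_s}{\pi}\Big)^2\left[\frac{23}{36}+\frac13\ln\frac{\mu^2}{m^2}\right]+\dots,\tag{5.13}$$

where the dots include the two-loop terms without $n_f$. The one-loop term agrees with [6]. The $n_f$ term is needed to carry the threshold calculations [6,7] to the next order.

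## VI. Conclusion

We have calculated the two-loop light-fermion correction to gluon and photon exchange and radiation in the final state of $e^+e^-\to\tilde f_i\bar{\tilde f}_j$. The result, Eqs. (5.1) and (5.4)–(5.9), holds for diagonal and mixed channels and for any beam polarization. Its two-loop term can be added to the one-loop cross-sections of [4,5] once the coupling in their final-state correction is expressed in the same scheme.

The corrections with any number of fermion loops follow from Eqs. (4.5)–(4.8). At threshold we obtained the hard coefficient to all orders in this class. The two-loop terms without a light-fermion loop remain to be calculated.

## Appendix A: Bremsstrahlung integrals

### 1. The interference integral

We write $t=d_1$, $s_r=a_r+d_r$, $Y=c_1/d_1+c_2/d_2$ and $I_e=I[1/(d_1d_2)]$. As a polynomial in $d_2$,

$$G=-s_1d_2^2+[t(w+l-t)+lc_1]\,d_2+\dots$$

Its two roots differ by $PQ/s_1$, where

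$$P^2=\kappa^2-2c_2t+t^2,\qquad Q^2=(t-l)^2-4a_1l .$$

For a function $X(t,l)$ this gives

$$I[X]=\int{\rm d}t\,\frac{PQ}{s_1}X,\qquad H[X]=2\int\frac{{\rm d}t}{PQ}\,X .$$

In both integrals, a factor linear in $d_2$ may be replaced by its value at the midpoint of the roots:

$$s_1d_2\to\tfrac12\,[t(w+l-t)+lc_1].\tag{A1}$$

All formulae also hold with $1\leftrightarrow2$.

On the curve $G=0$ we have

$$\frac{l(l+\kappa^2)}{d_1d_2}=w-\frac{s_1d_2}{d_1}-\frac{s_2d_1}{d_2}+l(1+Y).\tag{A2}$$

For $l$-independent $X$ we have $\partial_lI[X]=H[X\,\partial_lG]$. Applying (A2) and then (A1) gives

$$l(l+\kappa^2)\,\partial_lI_e=\tfrac12\partial_lI[d_1+d_2]-I[1+\tfrac12Y]+\tfrac12l\,\partial_lI[Y].\tag{A3}$$

Multiplying by $-\epsilon l^\epsilon$ and integrating by parts yields the second relation in (4.4). Multiplying by $-\epsilon l^{\epsilon-1}$ yields the first. In that case the term $\partial_lI[d_1]$ is treated with the identity

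$$\partial_l\big[l^\epsilon(2t+4a_1-l)Q\big]=l^{\epsilon-1}\Big\{t^2\partial_lQ+\big[(1+2\epsilon)(t+2a_1)-\epsilon_2l\big]Q\Big\},$$

whose left-hand side integrates to zero.

### 2. Integration over the boson mass

With $l$ running from $0$ to the first zero of $Q$, define

$$j_k(t)=\epsilon\int{\rm d}l\;l^{\epsilon-1+k}\,Q,\qquad A_\pm(t)=\epsilon\int{\rm d}l\;l^{\epsilon-1}\,\frac{t\pm l}{Q}.$$

The integrals of $\partial_l(l^\epsilon Q)$ and $\partial_l(l^{1+\epsilon}Q)$ vanish. Writing $Q=Q^2/Q$, this gives

$$\epsilon_1j_0=s_1A_--a_1A_+,\qquad\epsilon_2j_1=\epsilon(t+2a_1)j_0-2a_1s_1(A_+-A_-).\tag{A4}$$

Direct differentiation gives $j_0'=A_-$ and $j_1'=\epsilon j_0-a_1(A_+-A_-)$. Differentiating (A4) therefore leads to

$$A_+'=\epsilon\,\frac{A_++A_-}{t},\qquad(A_+-A_-)'=\epsilon\,\frac{A_+}{s_1}.\tag{A5}$$

Let $\{X\}=\int{\rm d}t\,X/P$, taken from $0$ to the first zero of $P$. The definitions (4.6) become

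$$\Big\{\frac{A_++A_-}{t}\Big\}=\frac{M}{\epsilon\kappa},\quad\{A_++A_-\}=U_2,\quad\{A_+-A_-\}=2\epsilon S,\quad\Big\{\frac{A_+-A_-}{t}\Big\}=\frac{2\epsilon T_1}{\kappa}.\tag{A6}$$

Applying (A1) to $U_1={\cal H}[d_2]$ gives in addition

$$(1-a_2)\{A_+/s_1\}=U_1+\tfrac12U_2-\epsilon S.\tag{A7}$$

### 3. Reduction

Define the moments

$$u_k=\{t^k(A_+-A_-)\},\qquad v_k=\{t^kA_+\},$$

$$X_k=\{P^2t^kA_+/s_1\},\qquad Z_k=\kappa^2u_k-2c_2u_{k+1}+u_{k+2}.$$

By (A4), the required brackets are

$$\epsilon_1\langle d_1^k\rangle=X_{k+1}-Z_k,\qquad\epsilon_2\langle l\,d_1^k\rangle=\epsilon\langle(d_1+2a_1)d_1^k\rangle-2a_1Z_k.\tag{A8}$$

The moments obey

$$\begin{aligned}
\epsilon X_k+(k+1)Z_{k-1}&=\kappa^2u_{k-1}-c_2u_k,\\
(k+1+2\epsilon)(X_k+a_1X_{k-1})-\epsilon Z_{k-1}&=\kappa^2v_{k-1}-c_2v_k,\\
X_k+a_1X_{k-1}&=\kappa^2v_{k-1}-2c_2v_k+v_{k+1},\\
X_0&=(1-a_2)^2\{A_+/s_1\}+v_1-(2c_2+a_1)v_0 .
\end{aligned}\tag{A9}$$

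The first relation, valid for $k\ge-1$, follows by integrating $\partial_t[Pt^k(A_+-A_-)]$ and using (A5). The second, valid for $k\ge0$, follows in the same way from $\partial_t[Pt^kA_+]$. There are no boundary terms, since $A_+\sim t^{2\epsilon}$ and $A_+-A_-\sim t^{1+2\epsilon}$ for $t\to0$. The last two relations are algebraic identities.

Starting from (A6) and (A7), we solve these linear equations successively for $k\le2$:

$$\begin{aligned}
\epsilon_1^2X_0&=-\kappa M+(\epsilon w-a_2)U_2+(1+2\epsilon)\big[(1-a_2)U_1-2\epsilon S\big],\\
a_1X_{-1}&=\frac{\kappa M}{2\epsilon}+\epsilon\kappa T_1-\frac w2U_2-(1-a_2)U_1+\epsilon c_1S,\\
Z_{-1}&=2\epsilon(\kappa T_1-c_2S)-\epsilon X_0,\\
Z_{-2}&=\epsilon X_{-1}+2\epsilon(S-c_2T_1/\kappa),\\
v_1-u_1&=\epsilon_1X_0+(c_2-\tfrac12w)U_2-(1-a_2)U_1+\epsilon c_1S,\\
\epsilon_1^2\epsilon_2\langle1\rangle&=(2-w)\kappa M-\sum_r(1-a_{\bar r})\big[2a_r+\epsilon(1+3a_r+a_{\bar r})\big]U_r\\&\quad+2\epsilon\big[2+4\epsilon-(2+3\epsilon)w\big]S,\\
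\epsilon_1\epsilon_2\langle l+\epsilon d_1\rangle&=\epsilon\big[8(1+2\epsilon)a_1a_2S+\epsilon_1^2c_2\langle1\rangle-4a_2(v_1-u_1)\big].
\end{aligned}\tag{A10}$$

Together with (A8) for $k=-1,-2$, these give all brackets in (4.5). In particular,

$$J_0=\kappa^2\big(\tfrac12U-2\epsilon S\big)-\epsilon\kappa\sum_rc_rT_r+\frac{\epsilon}{\epsilon_1^2}\Big[-\kappa M+\sum_r(a_r+\epsilon c_r)U_r+2(1+2\epsilon)(\epsilon_1w-\epsilon)S\Big].$$

## Appendix B: Differential equations

### 1. Derivation

Let $D=s\,\partial/\partial s$ at fixed masses. Then

$$DL_r=\frac{c_{\bar r}}{\kappa},\qquad D\ln\kappa^2=\frac{2w}{\kappa^2}-2,\qquad D\Lambda=\frac{4w}{\kappa^2}-2 .$$

We restore dimensions, differentiate, and then set $s=1$. This gives

$$\partial_s\frac1P=-\partial_t\frac{c_1+t}{2P},\qquad\partial_s\frac{\kappa}{tP}=-\partial_t\frac{4w-\kappa^2-c_1t}{2\kappa P}.$$

The dimensionful kernels $s^\epsilon A_\pm$ do not depend on $s$. We integrate by parts along a contour that encircles the zero of $P$. For any linear combination $X$ of $A_\pm$, the result is

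$$(D+\epsilon)\{X\}=\tfrac12\{(c_1+t)X'\},\qquad(D+\epsilon)\,\kappa\{X/t\}=\frac1{2\kappa}\{(4w-\kappa^2-c_1t)X'\}.\tag{B1}$$

We now insert (A5)–(A7) and use

$$c_1+t=1-a_2+s_1,\qquad4w-\kappa^2-c_1t=(1-a_2)(2+c_2)-c_1s_1 .$$

The choice $X=A_+-A_-$ gives the equations for $S$ and $T_1$ in (4.7). The choice $X=A_++A_-$ gives those for $U_2$ and $M$.

For $E$ we need

$$\partial_sG=d_1d_2+l(d_1+d_2-2w-l),\qquad\partial_lG=d_1d_2(1+Y)-\kappa^2-2l,$$

where $\partial_s$ is taken at fixed dimensionful invariants and boson mass. In the combination below, $H[1/(d_1d_2)]$ occurs only with the factor $l(l+\kappa^2)$. By (A1) and (A2) this product equals $\frac12H[d_1+d_2+lY]$. Therefore

$$\Big[\partial_s+\Big(\frac{2w}{\kappa^2}-1\Big)l\partial_l\Big]I_e=H\Big[1-l+\frac{d_1+d_2}2+\frac l2\sum_r\frac{c_{\bar r}}{d_r}+\frac{2w}{\kappa^2}(l-d_1-d_2)\Big].\tag{B2}$$

The Mellin transform of (B2) is the last equation of (4.7), with $E$ and $T_r$ in place of $K$ and $\tilde T_r$. From (3.5) we have ${\rm d}V=\epsilon V{\rm d}\ln\kappa^2+\sum_ra_r^\epsilon\,{\rm d}L_r$. Combining the two gives the equation for $K$.

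Near threshold, $P^2\simeq\kappa^2-2c_2t$ and $Q^2\simeq t^2-4a_1l$, so that

$$A_++A_-\simeq2\Big(\frac{t^2}{a_1}\Big)^\epsilon\frac{\Gamma(1+\epsilon)^2}{\Gamma(1+2\epsilon)}.\tag{B3}$$

The remaining integral for $M$ is a beta function and gives (4.8). The functions $U_r$, $S$, $T_r$ and $E$ are ${\cal O}(\kappa^{1+4\epsilon})$ or smaller. The boundary value of $K$ therefore comes from (3.5) alone.

### 2. Solution

The logarithms of Section V are related by

$$\ln a_r=-\ell_r-n,\qquad\ln\kappa=h-n,\qquad L_{1,2}=\ell_{1,2}\pm\delta,\qquad\ln(1-x_{1,2})=h-\tfrac12(n\pm\delta),$$

$$\xi_r=\sqrt x\,\frac{m_r}{m_{\bar r}},\qquad{\rm d}\ell_r=\tfrac12{\rm d}L,\qquad{\rm d}\rho=0,\qquad{\rm d}\ln s={\rm d}n+\tfrac12{\rm d}L .\tag{B4}$$

We also have $\Lambda=4h-2n+L=4\ln(1-x_r)+2L_r+\ln(a_r/a_{\bar r})$. The dilogarithms satisfy

$${\rm d}\,{\rm Li}_2(x)=h\,{\rm d}L,\qquad{\rm d}\,{\rm Li}_2(x_r)=\ln(1-x_r)\,{\rm d}L_r,\qquad{\rm d}\Phi_+=\tfrac12n\,{\rm d}L,\qquad{\rm d}\Phi_-=\tfrac12\delta\,{\rm d}L,$$

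$${\rm Li}_2(x_1)+{\rm Li}_2(x_2)={\rm Li}_2(x)-\Phi_+-\tfrac12\delta^2,\tag{B5}$$

the last being the five-term relation. Integrating the first four equations of (4.7) from threshold gives

$$M=1+\epsilon\Lambda+\epsilon^2\big[\tfrac12\Lambda^2-5\zeta_2-\tfrac14(L^2+L_1^2+L_2^2)\big]+{\cal O}(\epsilon^3),$$

$$U_r=L_r+\epsilon U_r^{(1)}+{\cal O}(\epsilon^2),\qquad S=S^{(0)}+{\cal O}(\epsilon),\qquad T_r=\tfrac14LL_r+{\cal O}(\epsilon),\tag{B6}$$

with $S^{(0)}$ and $U_r^{(1)}$ as in (5.9).

Since $g=1+3\zeta_2\epsilon^2+\dots$, the last equation of (4.7) becomes

$${\rm d}K_0=(2h-\tfrac12n)\,{\rm d}L-2L\,{\rm d}h+\tfrac12(L\,{\rm d}n+\rho\,{\rm d}\delta),$$

$$\begin{aligned}{\rm d}K_1={}&\big[10\zeta_2-2\Phi_+-\ell_1\ell_2+4L(n-h)+\rho\delta\big]{\rm d}h\\&+\big[4\Phi_+-6{\rm Li}_2(x)-2\zeta_2+2L(2h-n)-\rho\delta\big]{\rm d}n+\tfrac12(L\delta-\rho n)\,{\rm d}\delta\\&+\big[\Phi_+-3{\rm Li}_2(x)+(2h-n)^2+2Lh-\tfrac14(Ln+\rho\delta+n^2+\delta^2)\big]{\rm d}L .\end{aligned}\tag{B7}$$

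Differentiating (5.5) and (5.6) with (B4) and (B5) reproduces (B7) term by term.

It remains to check the constants. At threshold $x=x_r=1$, $\xi_{1,2}=e^{\pm\delta}$, $\rho=-2\delta$ and $\Phi_+=-\zeta_2-\frac12\delta^2$. Using $\Psi(1)=-\zeta_3$, we find $K_0\to\pi^2$ and

$$K_1-\pi^2\ln\kappa^2\to-4\zeta_3-2\Psi(-e^\delta)-2\Psi(-e^{-\delta})+2\delta\,\Phi_- .$$

The derivative of the right-hand side with respect to $\delta$ is zero. At $\delta=0$ the expression vanishes, because $\Psi(-1)=-\zeta_3$. Hence (5.5) and (5.6) satisfy the boundary condition (4.8) for every mass ratio.

## References

[1] M. Drees and K. Hikasa, Phys. Lett. B 252 (1990) 127; W. Beenakker, R. Höpker and P. M. Zerwas, Phys. Lett. B 349 (1995) 463.

[2] A. Arhrib, M. Capdequi-Peyranère and A. Djouadi, hep-ph/9412382; H. Eberl, A. Bartl and W. Majerotto, hep-ph/9603206.

[3] A. Arhrib and W. Hollik, hep-ph/0311149; K. Kovařík, C. Weber, H. Eberl and W. Majerotto, Phys. Lett. B 591 (2004) 242.

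[4] K. Kovařík, C. Weber, H. Eberl and W. Majerotto, hep-ph/0506021.

[5] S. Heinemeyer and C. Schappacher, arXiv:1803.10645.

[6] A. H. Hoang and P. Ruiz-Femenía, hep-ph/0511102.

[7] M. Beneke, J. Piclum and T. Rauh, arXiv:1312.4792.

[8] K. G. Chetyrkin, S. G. Gorishny, A. L. Kataev, S. A. Larin and F. V. Tkachov, Phys. Lett. B 116 (1982) 455.

[9] M. Beccaria, M. Melles, F. M. Renard and C. Verzegnassi, Phys. Rev. D 65 (2002) 093007.

[10] A. H. Hoang, J. H. Kühn and T. Teubner, hep-ph/9505262; A. H. Hoang and T. Teubner, hep-ph/9707496.

[11] K. G. Chetyrkin, A. H. Hoang, J. H. Kühn, M. Steinhauser and T. Teubner, hep-ph/9603313.

[12] M. Hoferichter and T. Teubner, arXiv:2112.06929.

[13] S. J. Brodsky, G. P. Lepage and P. B. Mackenzie, Phys. Rev. D 28 (1983) 228.

[14] M. Beneke and V. M. Braun, hep-ph/9411229; P. Ball, M. Beneke and V. M. Braun, hep-ph/9502300, Eqs. (2.7) and (2.17).

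[15] A. V. Kotikov, Phys. Lett. B 254 (1991) 158; C. Anastasiou and K. Melnikov, Nucl. Phys. B 646 (2002) 220; J. M. Henn, Phys. Rev. Lett. 110 (2013) 251601.

[16] A. Denner, Fortsch. Phys. 41 (1993) 307.

[17] A. Djouadi and P. Gambino, Phys. Rev. D 49 (1994) 3499.

[18] J. Schwinger, *Particles, Sources, and Fields* (Addison-Wesley).

[19] B. Ihrig, N. Zerf, P. Marquard, I. F. Herbut and M. M. Scherer, arXiv:1907.08140, Eqs. (6)–(8).

[20] M. Beneke and V. A. Smirnov, Nucl. Phys. B 522 (1998) 321.
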